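# Aronson-type bounds and sharp large-time behaviour for fully nonlocal diffusion with measurable time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion equations with memory in $\mathbb R^d$ whose spatial operator has order $\beta\in(0,2]$ and coefficients that are merely measurable in time and space. We prove that both fundamental solutions are bounded above and below, pointwise and globally, by those of the constant-coefficient equation. The constants do not depend on the memory kernel. We then determine the exact decay rate in every $L^p$ norm and every dimension, and the asymptotic profiles. In particular, the $L^2$ rate $t^{-\alpha d/(d+2\beta)}$ of Kemppainen, Siljander and Zacher, whose optimality they left open, is never optimal. The true rate is $t^{-\alpha\min\{1,d/(2\beta)\}}$, multiplied by $(\log t)^{1/2}$ when $d=2\beta$.

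## 1. Introduction

### 1.1 Setting

We consider
$$
\partial_t\big(k*(u-u_0)\big)+L_tu=f\qquad\text{in }(0,\infty)\times\mathbb R^d, \tag{1.1}
$$
where $*$ is convolution in time.

**The memory kernel.** The function $k\in L^1_{\rm loc}([0,\infty))$ is nonnegative, nonincreasing and right-continuous, with $k(\infty)=0$. We assume that $k*l=1$ on $(0,\infty)$ for some $l\in L^1_{\rm loc}([0,\infty))$, and put
$$\tau=\tau(t)=\int_0^t l(s)\,ds .$$
We shall see that $l\ge0$ and $\tau(t)\to\infty$. The main example is the *fractional case*:
$$k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \tau(t)=\frac{t^\alpha}{\Gamma(1+\alpha)},\qquad 0<\alpha<1.$$

**The operator.** Let $V=H^{\beta/2}(\mathbb R^d)$ and $0<\lambda\le\Lambda$. We define $L_t:V\to V'$ by $\langle L_tv,w\rangle=\mathcal E_t(v,w)$. For $0<\beta<2$,
$$
\mathcal E_t(v,w)=\iint K(t,x,y)\,(v(x)-v(y))(w(x)-w(y))\,dx\,dy,\qquad \lambda\le K(t,x,y)|x-y|^{d+\beta}\le\Lambda .
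$$
We may assume that $K$ is symmetric in $x,y$. For $\beta=2$,
$$
\mathcal E_t(v,w)=\int A(t,x)\nabla v\cdot\nabla w\,dx,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2,\quad |A|\le\Lambda .
$$
The coefficients are only assumed measurable. We call such families $(L_t)$ *admissible*. We fix Borel representatives satisfying the bounds everywhere, and extend them admissibly to $t\le0$.

**Weak solutions.** Let $u_0\in L^2$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$. A weak solution is a function $u\in L^2_{\rm loc}([0,\infty);V)$ such that
$$
\int_0^\infty\Big[-\big(k*(u-u_0),\varphi\big)\zeta'+\mathcal E_t(u,\varphi)\zeta\Big]dt=\int_0^\infty(f,\varphi)\zeta\,dt
$$
for all $\varphi\in V$ and $\zeta\in C_c^\infty(\mathbb R)$. Weak solutions exist by [Z], and the weak solutions of [KSZ] satisfy this definition.

### 1.2 Previous results

*Constant coefficients.* For $L=(-\Delta)^{\beta/2}$ in the fractional case, Kemppainen, Siljander and Zacher [KSZ] represented solutions through two fundamental solutions $Z^0,Y^0$. They estimated these kernels, proved convergence of solutions to them, and found the optimal $L^2$ rate for $d\ne2\beta$. Cortázar, Quirós and Wolanski [CQW1–3] described the large-time behaviour in all $L^p$ norms. General $k$ with $L=-\Delta$ is treated in [KSVZ].

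*Time-independent coefficients.* Here solutions are subordinated to the semigroup $e^{-rL}$. Two-sided kernel bounds were obtained in this way by Chen, Kim, Kumagai and Wang [CKKW1, CKKW2]; see also [JK].

*Measurable time-dependent coefficients.* Here that subordination formula is unavailable. In the fractional case, [KSZ] proved
$$\|u(t)\|_2\lesssim t^{-\alpha d/(d+2\beta)}\tag{1.2}$$
for $\beta<2$, assuming in addition that $[u(t)]_{W^{\beta/2,1}}$ is locally integrable in time. The case $\beta=2$ is in [KSVZ]. Both papers ask whether (1.2) is optimal.

Recently Ignat [I] obtained the optimal $L^p$ rates for $d=1$, $\beta=2$ by a new energy method. He also allows convection and absorption terms, which we do not consider. He leaves higher dimensions and nonlocal spatial operators for future work.

### 1.3 Results

Let $Z^0,Y^0$ be the fundamental solutions of (1.1) for $L=(-\Delta)^{\beta/2}$; see (3.4) below.

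**Theorem 1 (two-sided bounds).** *For every admissible family there are Borel kernels $Z,Y\ge0$ such that every weak solution satisfies, almost everywhere,*
$$
u(t,x)=\int Z(t;x,y)u_0(y)\,dy+\int_0^t\!\!\int Y(t,s;x,y)f(s,y)\,dy\,ds. \tag{1.3}
$$
*We have $\int Z\,dx=\int Z\,dy=1$. There are $C,\kappa\ge1$, depending only on $d,\beta,\lambda,\Lambda$ and with $\kappa=1$ if $\beta<2$, such that for all $0<s<t$ and all $x,y$,*
$$
\begin{aligned}
C^{-1}Z^0(t,\kappa(x-y))&\le Z(t;x,y)\le C\,Z^0(t,(x-y)/\kappa),\\
C^{-1}Y^0(t-s,\kappa(x-y))&\le Y(t,s;x,y)\le C\,Y^0(t-s,(x-y)/\kappa).
\end{aligned}\tag{1.4}
$$

In the fractional case these bounds are explicit. For $j=1,2$ define
$$
\Phi_j(R)=\begin{cases}1,&d<j\beta\\ \log(e/R),&d=j\beta\\ R^{\,j-d/\beta},&d>j\beta\end{cases}\quad(R\le1),\qquad
\Phi_j(R)=\begin{cases}R^{-1-d/\beta},&\beta<2\\ e^{-R^{1/(2-\alpha)}},&\beta=2\end{cases}\quad(R>1).
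$$
With $R=|x-y|^\beta t^{-\alpha}$, and constants that now also depend on $\alpha$,
$$
c\,t^{-\alpha d/\beta}\Phi_1(CR)\le Z(t;x,y)\le C\,t^{-\alpha d/\beta}\Phi_1(cR). \tag{1.5}
$$
The same bounds hold for $(t-s)^{1-\alpha}Y(t,s;x,y)$, with $t$ replaced by $t-s$ and $\Phi_1$ by $\Phi_2$.

From now on, "the solution" means the function (1.3), also for data outside $L^2$. For $1\le p\le\infty$ put
$$
\sigma=\frac d\beta\Big(1-\frac1p\Big),\qquad
\omega_p(\tau)=\begin{cases}\tau^{-\sigma},&\sigma<1,\\ \tau^{-1}(\log\tau)^{1/p},&\sigma=1,\ p<\infty,\\ \tau^{-1}\log\tau,&\sigma=1,\ p=\infty,\\ \tau^{-1},&\sigma>1.\end{cases}
$$

**Theorem 2 (exact decay rates).** *Let $f=0$, $u_0\in L^1\cap L^p$ and $M=\int u_0$.*

*(i) There is $C=C(d,\beta,p,\lambda)$ such that, whenever $\tau(t)\ge2$,*
$$\|u(t)\|_p\le C\,\omega_p(\tau)\|u_0\|_1+2\tau^{-1}\|u_0\|_p .$$
*If $\sigma<1$, this holds for all $t>0$ and without the last term.*

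*(ii) Let $M\neq0$. If $\sigma\ge1$, assume also*
$$\liminf_{t\to\infty}k(t)\tau(t)>0. \tag{K}$$
*Then $\liminf_{t\to\infty}\|u(t)\|_p/\omega_p(\tau(t))>0$.*

Condition (K) is the optimality condition of [KSVZ], and it holds in the fractional case. In that case, for every admissible family and every $u_0\in L^1\cap L^2$ of nonzero mass, as $t\to\infty$,
$$
\|u(t)\|_2\asymp\begin{cases}t^{-\alpha d/(2\beta)},&d<2\beta,\\ t^{-\alpha}(\log t)^{1/2},&d=2\beta,\\ t^{-\alpha},&d>2\beta.\end{cases}
$$
This answers the question of [KSZ] for all $d$ and $\beta$, and removes their extra assumption on $u$.

**Theorem 3 (asymptotic profiles).** *In (i)–(iii), let $u$ be as in Theorem 2.*

*(i) There is $\theta=\theta(d,\beta,\lambda,\Lambda)>0$ with the following property. If $\sigma<1$, $0<\delta\le\theta$ and $\delta<\beta(1-\sigma)$, then*
$$
\tau^\sigma\|u(t)-MZ(t;\cdot,0)\|_p\le C\int|u_0(y)|\min\{1,|y|\tau^{-1/\beta}\}^\delta\,dy\xrightarrow[t\to\infty]{}0 .
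$$

*(ii) If $\sigma=1$, then $\|u(t)-Mu_*(t)\|_p=o(\omega_p(\tau))$, where $u_*$ is the solution with initial datum $\mathbf 1_{B_1}/|B_1|$.*

*(iii) In the fractional case, let $\sigma>1$. Let $v$ be the solution with zero initial datum and stationary source $f(t,\cdot)=u_0$. Then*
$$
\|\Gamma(1-\alpha)t^\alpha u(t)-v(t)\|_p\le C(\|u_0\|_1+\|u_0\|_p)\int_0^\infty\min\{1,r^{-\sigma}\}\min\{1,rt^{-\alpha}\}\,dr\xrightarrow[t\to\infty]{}0 .
$$

*(iv) In the fractional case, let $\sigma<1$. Then $Y_*(t)=\operatorname*{ess\,lim}_{s\downarrow0}Y(t,s;\cdot,0)$ exists in $L^p$. If $u_0=0$, $f\in L^1((0,\infty)\times\mathbb R^d)$ and $t\|f(t)\|_1\to0$, then*
$$t^{1-\alpha+\alpha\sigma}\Big\|u(t)-Y_*(t)\iint f\Big\|_p\xrightarrow[t\to\infty]{}0 .$$

To my knowledge, Theorems 1 and 3 are new for measurable time-dependent coefficients, for every $d$ and $\beta$. So is Theorem 2, apart from its overlap with [I] in the fractional case with $d=1$, $\beta=2$.

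**Method.** The memory term generates a decreasing jump process $r\mapsto t-S_r$ in the time variable, which does not depend on $x$. Along each of its paths, $r\mapsto L_{t-S_r}$ is again admissible, because admissibility requires no regularity in time. Parabolic estimates therefore hold path by path with deterministic constants, and can be averaged.

Averaging time-ordered exponentials along a subordinator is an idea of Kolokoltsov [Ko], who developed it for families of semigroup generators. We prove the version we need, for weak solutions and measurable forms, in Proposition 5.

## 2. Preliminaries

### 2.1 Equations without memory

Let $q_r$ be the convolution kernel of $e^{-r(-\Delta)^{\beta/2}}$. It is Gaussian for $\beta=2$, and $q_r(x)\asymp r(r^{1/\beta}+|x|)^{-d-\beta}$ for $\beta<2$.

Let $(B_r)$ be an admissible family and $\varphi\in L^2$. By Lions' theorem, the problem $\psi'+B_r\psi=0$, $\psi(0)=\varphi$, has a unique solution
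$$\psi\in L^2_{\rm loc}([0,\infty);V)\cap H^1_{\rm loc}([0,\infty);V')\subset C([0,\infty);L^2).$$
It satisfies
$$
\|\psi(r)\|_2\le\|\varphi\|_2,\qquad\int_0^R\|\psi\|_V^2\,dr\le C(1+R)\|\varphi\|_2^2 . \tag{2.1}
$$
Write $\psi(r)=U(r)\varphi$. The adjoint $U(r)^*$ is the propagator of the time-reversed, transposed family, which is also admissible.

**Proposition 4.** *Let $W$ be $U(r)$ or $U(r)^*$. Then $W$ has a continuous kernel $G(x,y)$ with $\int G\,dx=\int G\,dy=1$. For $1\le p\le\infty$,*
$$C^{-1}q_r(\kappa(x-y))\le G(x,y)\le Cq_r((x-y)/\kappa),\tag{2.2}$$
$$\|W\|_{p\to p}\le1,\qquad \|W\|_{1\to p}\le\sup_y\|G(\cdot,y)\|_p\le C_0r^{-\sigma},\tag{2.3}$$
$$\|G(\cdot,y)-G(\cdot,0)\|_p\le Cr^{-\sigma}\min\{1,|y|r^{-1/\beta}\}^\theta .\tag{2.4}$$
*Here $C$, $\kappa$ and $\theta\in(0,\beta)$ depend only on $d,\beta,\lambda,\Lambda$. The constant $C_0$ depends only on $d,\beta,\lambda$, and $\kappa=1$ if $\beta<2$.*

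*Proof.* We use the following published facts.

(a) The propagator has a nonnegative kernel with unit mass in each variable, and the upper bound in (2.2) holds. For $\beta=2$ see [A], which also gives the lower bound. For $\beta<2$ see [MM], [KW1, Theorem 1.1] and [LW, Appendix].

(b) Bounded solutions satisfy a scale-invariant interior Hölder estimate [N, FK, KW2]. Applied to $U$ and $U^*$ together with (a), it gives $[G]_{C^{\theta_0}(\mathbb R^{2d})}\le Cr^{-(d+\theta_0)/\beta}$ for some $\theta_0>0$.

(c) For $\beta<2$, nonnegative global solutions satisfy [LW, Theorem 1.2]
$$\psi(r,x)\ge c\int\frac{r\,\psi(r,z)}{(r^{1/\beta}+|z-x|)^{d+\beta}}\,dz .$$

Let $\beta<2$. Letting $\varphi\to\delta_y$ shows that (c) holds for $G(\cdot,y)$. By (a), at least half of the mass of $G(\cdot,y)$ lies in $\{|z-y|\le Nr^{1/\beta}\}$, with a uniform $N$. Restricting the integral in (c) to this ball gives the lower bound in (2.2).

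Contractivity follows from (a). Nash's inequality then gives
$$\frac d{dr}\|\psi\|_2^2\le-c(d,\beta)\,\lambda\,\|\varphi\|_1^{-2\beta/d}\|\psi\|_2^{2+2\beta/d}.$$
Hence $\|W\|_{1\to2}\le C(d,\beta)(\lambda r)^{-d/(2\beta)}$. Duality, splitting at $r/2$, and interpolation give (2.3).

For (2.4), by scaling and (2.3) we may assume $r=1$ and $|y|\le1$. Then (a) and (b) give, for small $\epsilon>0$,
$$|G(x,y)-G(x,0)|\le C\min\{|y|^{\theta_0},(1+|x|)^{-d-\beta}\}\le C|y|^{\epsilon\theta_0}(1+|x|)^{-(1-\epsilon)(d+\beta)}.$$
The last factor belongs to $L^1\cap L^\infty$. ∎

### 2.2 The subordinator

Define a measure $\nu$ on $(0,\infty)$ by $\nu((s,\infty))=k(s)$. Then $\int\min\{1,z\}\,\nu(dz)=\int_0^1k<\infty$. Let $S$ be the driftless subordinator with Lévy measure $\nu$, realised on the canonical path space, and put
$$E_t=\inf\{r:S_r>t\}.$$
We use the compensation formula [B]:
$$\mathbb E\sum_{r:\,\Delta S_r>0}H(r,\Delta S_r)=\mathbb E\int_0^\infty\!\!\int H(r,z)\,\nu(dz)\,dr .$$
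It holds for predictable $H$ that is nonnegative, or for which either side converges absolutely.

The potential measure $\mathcal U=\int_0^\infty\mathbb P(S_r\in\cdot)\,dr$ has Laplace transform $1/(\mu\hat k(\mu))$. Thus $k*\mathcal U=1$ a.e., and convolving with $l$ gives $\mathcal U(ds)=l(s)\,ds$. In particular, $l\ge0$, $\tau(\infty)=\infty$, and $S$ is strictly increasing. For Borel $g\ge0$ we obtain
$$
\mathbb E\int_0^{E_t}g(t-S_r)\,dr=(l*g)(t),\qquad\text{and so}\quad\mathbb EE_t=\tau(t). \tag{2.5}
$$

For every bounded predictable process $\Psi$,
$$
\mathbb E\int_0^{E_t}k(t-S_r)\Psi(r)\,dr=\mathbb E\,\Psi(E_t). \tag{2.6}
$$
Indeed, by compensation the left side equals $\mathbb E[\Psi(E_t);\,S_{E_t-}<t<S_{E_t}]$. Taking $\Psi=1$ shows that this event has probability $(l*k)(t)=1$.

Next,
$$
1-e^{-rk(t)}\le\mathbb P(E_t\le r)\le 2r/\tau(t). \tag{2.7}
$$
The left side is the probability of a jump larger than $t$ by time $r$. The right inequality follows from
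$$t\,\mathbb P(S_r\ge t)\le\mathbb E\sum_{\rho\le r}\min\{\Delta S_\rho,t\}=r\int_0^tk,\qquad \tau(t)\int_0^tk\le\int_0^{2t}k*l=2t .$$

By (2.7) and the layer-cake formula, every nonincreasing $\phi\ge0$ satisfies
$$
\mathbb E\,\phi(E_t)\le\frac2\tau\int_0^\tau\phi(r)\,dr. \tag{2.8}
$$
Under (K) we get in the same way $c,t_0>0$, independent of $\phi$, such that
$$
\mathbb E\,\phi(E_t)\ge\frac c\tau\int_0^\tau\phi(r)\,dr\qquad(t\ge t_0). \tag{2.9}
$$

In the fractional case $S$ is $\alpha$-stable, and we use the following classical facts [MMP]. The variable $E_t$ has density $t^{-\alpha}h(rt^{-\alpha})$, where $h$ is the M-Wright function. It is smooth on $[0,\infty)$, and
$$h(0)=1/\Gamma(1-\alpha),\qquad c\,e^{-C\rho^{1/(1-\alpha)}}\le h(\rho)\le Ce^{-c\rho^{1/(1-\alpha)}}.$$
The density of $S_r$ is
$$
\eta_r(s)=\alpha r s^{-1-\alpha}h(rs^{-\alpha})\,\mathbf 1_{s>0}. \tag{2.10}
$$
By Fourier inversion and scaling, $\eta_r$ is Lipschitz on $\mathbb R$ with constant $Cr^{-2/\alpha}$.

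## 3. The representation formula and Theorem 1

Fix $t>0$ and a path of $S$. The family $r\mapsto L^*_{t-S_r}$ is admissible with the same $\lambda,\Lambda$. For $\varphi\in L^2$, let $\psi$ solve
$$
\psi'(r)+L^*_{t-S_r}\psi(r)=0,\qquad\psi(0)=\varphi. \tag{3.1}
$$
Define $W_t(r)$ by $(W_t(r)g,\varphi)=(g,\psi(r))$, and let $G_t(r;x,y)$ be its kernel. Proposition 4 applies to $W_t(r)$ for every path, with deterministic constants.

We first check measurability. The Galerkin approximations of (3.1) solve linear systems of ODEs, so they are given by Picard series. They are therefore jointly measurable in $(t,S,r)$, and adapted. They converge weakly in $L^2$ to $\psi(r)$ for each $r$, so $\psi$ has the same two properties. Being continuous in $r$, the process $\psi$ is predictable. The kernel $G$ is jointly measurable because it is continuous in $(x,y)$.

**Proposition 5.** *Every weak solution of (1.1) satisfies, for a.e. $t>0$,*
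$$
u(t)=\mathbb E\big[W_t(E_t)u_0\big]+\mathbb E\int_0^{E_t}W_t(r)f(t-S_r)\,dr. \tag{3.2}
$$

*Proof. Step 1: smooth functions of time.* Let $w\in C^1(\mathbb R;V)$ vanish on $(-\infty,0]$. By Fubini's theorem,
$$Dw(s):=(k*w)'(s)=\int_0^\infty\big(w(s)-w(s-z)\big)\,\nu(dz).$$
Write $(Lw)(s)=L_sw(s)$. We claim that
$$
(w(t),\varphi)=\mathbb E\int_0^{E_t}\big\langle(Dw+Lw)(t-S_r),\psi(r)\big\rangle\,dr. \tag{3.3}
$$

Put $X_r=w(t-S_r)$, which vanishes for $r\ge E_t$. Since $S$ is the sum of its jumps, the intervals $(S_{\rho-},S_\rho)$ fill $[0,\infty)$ up to a null set. Hence
$$X_r=-\sum_{\rho>r}\Delta X_\rho,\qquad\sum_\rho\|\Delta X_\rho\|_V\le\int_0^t\|w'\|_V\,ds .$$
By (3.1),
$$(\Delta X_\rho,\psi(\rho))=(\Delta X_\rho,\varphi)-\int_0^\rho\mathcal E_{t-S_r}(\Delta X_\rho,\psi(r))\,dr.$$
Summing over $\rho\le E_t$ gives the pathwise identity
$$
\sum_\rho(\Delta X_\rho,\psi(\rho))=-(w(t),\varphi)+\int_0^{E_t}\mathcal E_{t-S_r}(X_r,\psi(r))\,dr .
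$$
The sum of the absolute values on the left is at most $\|\varphi\|_2\int_0^t\|w'\|_2$. The last term is integrable by (2.1) and (2.5).

Apply the compensation formula to the predictable function
$$H(r,z)=\big(w(t-S_{r-}-z)-w(t-S_{r-}),\,\psi(r)\big).$$
It shows that the left side has expectation $-\mathbb E\int_0^{E_t}(Dw(t-S_r),\psi(r))\,dr$. This proves (3.3).

*Step 2: mollification.* Extend $u$ and $F=f+ku_0\in L^1_{\rm loc}([0,\infty);L^2)$ by zero to negative times. The weak formulation says that $(k*u)'+Lu=F$ in $\mathcal D'(\mathbb R;V')$.

Let $\varrho_n$ be mollifiers supported in $(0,1/n)$, and put $u_n=\varrho_n*u$. Then $Du_n+Lu_n=F+a_n+b_n$, where
$$
a_n=\varrho_n*F-F\to0\ \text{ in }L^1_{\rm loc}(\mathbb R;L^2),\qquad b_n=Lu_n-\varrho_n*(Lu)\to0\ \text{ in }L^2_{\rm loc}(\mathbb R;V').
$$
The second limit holds because both terms converge to $Lu$.

Apply (3.3) to $u_n$. By (2.1), (2.5) and the Cauchy–Schwarz inequality,
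$$
\Big|(u_n(t),\varphi)-\mathbb E\int_0^{E_t}(F(t-S_r),\psi(r))\,dr\Big|
\le\|\varphi\|_2\Big[(l*\|a_n\|_2)(t)+C(1+\tau)^{1/2}\big(l*\|b_n\|_{V'}^2\big)(t)^{1/2}\Big].
$$
Both convolutions tend to $0$ in $L^1_{\rm loc}$. Along a subsequence, for a.e. $t$, they tend to $0$ and $u_n(t)\to u(t)$ in $L^2$. Also $(l*\|F\|_2)(t)<\infty$ for a.e. $t$. For such $t$ and all $\varphi$,
$$(u(t),\varphi)=\mathbb E\int_0^{E_t}(F(t-S_r),\psi(r))\,dr .$$
Finally, (2.6) with $\Psi(r)=(u_0,\psi(r))$ turns this into (3.2). ∎

**Proof of Theorem 1.** The image of $\mathbb P\otimes dr$ under $(S,r)\mapsto S_r$ is $l(s)\,ds$. By disintegration, there is a probability kernel $\Pi_s(dS,dr)$ such that
$$\mathbb E\int_0^\infty H(S,r,S_r)\,dr=\int_0^\infty l(s)\int H(S,r,s)\,d\Pi_s\,ds$$
for all Borel $H\ge0$. Define
$$
\begin{aligned}
Z(t;x,y)&=\mathbb E\,G_t(E_t;x,y),& Y(t,s;x,y)&=l(t-s)\int G_t(r;x,y)\,d\Pi_{t-s},\\
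Z^0(t,x)&=\mathbb E\,q_{E_t}(x),& Y^0(s,x)&=l(s)\int q_r(x)\,d\Pi_s .
\end{aligned}\tag{3.4}
$$
By Fubini's theorem, (3.2) is (1.3). For $L=(-\Delta)^{\beta/2}$ we have $G_t(r;x,y)=q_r(x-y)$, so $Z^0,Y^0$ are the fundamental solutions of that equation. Averaging the mass identities and (2.2) gives the mass identities for $Z$ and the bounds (1.4). ∎

**The explicit bounds.** In the fractional case, the $r$-marginal of $l(s)\Pi_s$ is $\eta_r(s)\,dr$ for a.e. $s$. We modify $\Pi_s$ on a null set so that this holds for all $s>0$. Put
$$I_j(\xi)=\int_0^\infty\rho^{j-1}h(\rho)q_\rho(\xi)\,d\rho .$$
By scaling and (2.10),
$$Z^0(t,x)=t^{-\alpha d/\beta}I_1(t^{-\alpha/\beta}x),\qquad Y^0(t,x)=\alpha\,t^{\alpha-1-\alpha d/\beta}I_2(t^{-\alpha/\beta}x).$$

The estimates of $I_j$ are known [KSZ, CKKW1, CKKW2], and we recall the computation. Let $R=|\xi|^\beta$.

- If $R\le1$, splitting at $\rho=R$ and $\rho=1$ gives $I_j\asymp R^{j-d/\beta}+\int_R^1\rho^{j-1-d/\beta}d\rho+1\asymp\Phi_j(R)$.
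- If $R>1$ and $\beta<2$, then $q_\rho(\xi)\asymp\rho(\rho+R)^{-1-d/\beta}$ gives $I_j\asymp R^{-1-d/\beta}$.
- If $R>1$ and $\beta=2$, then $\rho^{1/(1-\alpha)}+R/\rho\ge R^{1/(2-\alpha)}$ for all $\rho$. The two sides are comparable when $\rho\asymp R^{(1-\alpha)/(2-\alpha)}$. Hence $c\Phi_j(CR)\le I_j\le C\Phi_j(cR)$.

Together with (1.4), this proves (1.5) and its analogue for $Y$.

## 4. Proof of Theorem 2

### Upper bounds

We have $u(t)=\mathbb E[W_t(E_t)u_0]$. We use only (2.3) and (2.8), so the constants do not depend on $\Lambda$ or $k$. If $\sigma<1$, then
$$\|u(t)\|_p\le C_0\|u_0\|_1\,\mathbb EE_t^{-\sigma}\le C\tau^{-\sigma}\|u_0\|_1.$$

Let $\sigma\ge1$ and $\tau\ge2$, and put $T_tg=\mathbb E[W_t(E_t)g;\,E_t>1]$. Then
$$
\|u(t)-T_tu_0\|_p\le\mathbb P(E_t\le1)\|u_0\|_p\le2\tau^{-1}\|u_0\|_p. \tag{4.1}
$$
It remains to show that
$$
\|T_t\|_{1\to p}\le C\omega_p(\tau). \tag{4.2}
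$$
By (2.3) and (2.8), $\|T_t\|_{1\to p}\le C\tau^{-1}\int_0^\tau\min\{1,r^{-\sigma}\}\,dr$. This proves (4.2) unless $\sigma=1$ and $p<\infty$.

In that remaining case $d/\beta=p'=p/(p-1)>1$. Let $\|g\|_1=1$ and $w=T_tg$. For $r\ge1$, write $w=w_1+w_2$ according to whether $E_t\le r$ or $E_t>r$. Then
$$\|w_1\|_1\le\min\{1,2r/\tau\},\qquad\|w_2\|_\infty\le C_0\,\mathbb E\max\{r,E_t\}^{-p'}\le C_1r^{1-p'}/\tau .$$
The choice $r=1$ gives $\|w\|_\infty\le C_1/\tau$. For $0<s\le1$, choose $r=s^{1-p}$, so that $r^{1-p'}=s$. Chebyshev's inequality for $w_1$ gives
$$\big|\{|w|>2C_1s/\tau\}\big|\le C\min\{\tau s^{-1},s^{-p}\}.$$
Therefore
$$\|w\|_p^p\le C\tau^{-p}\int_0^1\min\{\tau s^{p-2},s^{-1}\}\,ds\le C\tau^{-p}\log\tau ,$$
which is (4.2).

### Lower bounds

Put
$$\phi_\rho(r)=\min\{1,\rho^dr^{-d/\beta}\},\qquad\varepsilon(r)=\int|u_0(y)|\min\{1,|y|r^{-1/\beta}\}^\theta\,dy .$$
Both functions are nonincreasing in $r$. Moreover $\varepsilon\le\|u_0\|_1$ and $\varepsilon(\infty)=0$. By (2.2), and by (2.4) with exponents $1$ and $\infty$,
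$$\int_{B_\rho}G_t(r;x,0)\,dx\ge c\,\phi_\rho(r),\qquad\int_{B_\rho}\big|W_t(r)u_0-MG_t(r;\cdot,0)\big|\,dx\le C\phi_\rho(r)\varepsilon(r).$$
Averaging and using (2.8), we get
$$
\int_{B_\rho}|u(t)|\,dx\ge c|M|\,\mathbb E\phi_\rho(E_t)-\frac C\tau\int_0^\tau\phi_\rho\,\varepsilon\,dr. \tag{4.3}
$$

Suppose $\sigma<1$, and take $\rho^\beta=2\tau$. Markov's inequality and (2.5) give $\mathbb E\phi_\rho(E_t)\ge1/2$. The last term of (4.3) tends to $0$. Hölder's inequality then gives $\|u(t)\|_p\ge c|M|\tau^{-\sigma}$ for large $t$.

Suppose now that $\sigma\ge1$ and (K) holds. Insert (2.9) in (4.3). Choose $r_0$ so large that the error from $r>r_0$ is absorbed by half of the main term. The error from $r\le r_0$ is at most $Cr_0\|u_0\|_1/\tau$. Thus, for $t\ge t_0$,
$$
\tau\int_{B_\rho}|u(t)|\,dx\ge c|M|\int_0^\tau\phi_\rho\,dr-C', \tag{4.4}
$$
where $C'$ does not depend on $t$ or $\rho$.

If $\sigma=1$ and $p=\infty$, then $d=\beta$, and (4.4) with $\rho=1$ gives the claim.

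Otherwise, note that $\int_0^\tau\phi_\rho\ge\rho^\beta$ when $\rho^\beta\le\tau$. So there is $\rho_0$ such that
$$\int_{B_\rho}|u(t)|\,dx\ge c|M|\rho^\beta/\tau\qquad(\rho_0\le\rho\le\tau^{1/\beta}).$$
For $\sigma>1$, the choice $\rho=\rho_0$ gives the claim. For $\sigma=1$ and $p<\infty$, the Hardy–Littlewood maximal function of $u(t)$ is at least
$$c|M|\tau^{-1}|x|^{\beta-d}=c|M|\tau^{-1}|x|^{-d/p}\qquad(\rho_0\le|x|\le\tau^{1/\beta}).$$
Since $p>1$, the maximal theorem gives $\|u(t)\|_p\ge c|M|\tau^{-1}(\log\tau)^{1/p}$ for large $t$. ∎

## 5. Proof of Theorem 3

**(i)** Since $\sigma+\delta/\beta<1$, estimates (2.4) and (2.8) give
$$
\|Z(t;\cdot,y)-Z(t;\cdot,0)\|_p\le C\min\big\{\mathbb EE_t^{-\sigma},\,|y|^\delta\,\mathbb EE_t^{-\sigma-\delta/\beta}\big\}\le C\tau^{-\sigma}\min\{1,|y|\tau^{-1/\beta}\}^\delta .
$$
Integrate against $|u_0(y)|\,dy$. The limit follows by dominated convergence.

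**(ii)** By linearity and (4.1), it suffices to show that $\|T_tg\|_p=o(\omega_p(\tau))$ for $g\in L^1$ with $\int g=0$.

If $g$ also has compact support, (2.4) gives $\|W_t(r)g\|_p\le C_gr^{-1-\theta/\beta}$. Then (2.8) gives $\|T_tg\|_p=O(1/\tau)=o(\omega_p(\tau))$. Such $g$ are dense among the mean-zero functions in $L^1$, so (4.2) completes the proof.

**(iii)** Put $\phi(r)=\min\{1,r^{-\sigma}\}$ and $N=C_0\|u_0\|_1+\|u_0\|_p$. Then $\|W_t(r)u_0\|_p\le N\phi(r)$. By (2.6), applied after pairing with a test function, and by the definition of $Y$,
$$u(t)=\mathbb E\int_0^{E_t}k(t-S_r)W_t(r)u_0\,dr,\qquad v(t)=\mathbb E\int_0^{E_t}W_t(r)u_0\,dr .$$
We have $k(t-S_r)\ge k(t)=h(0)t^{-\alpha}$ for $r<E_t$. Using (2.6) again, now with $\Psi=\phi$, we obtain
$$
\begin{aligned}
\Big\|\frac{u(t)}{k(t)}-v(t)\Big\|_p&\le N\,\mathbb E\int_0^{E_t}\Big(\frac{k(t-S_r)}{k(t)}-1\Big)\phi(r)\,dr\\
&=N\int_0^\infty\Big[\frac{h(rt^{-\alpha})}{h(0)}-1+\mathbb P(E_t\le r)\Big]\phi(r)\,dr .
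\end{aligned}
$$
The bracket is at most $C\min\{1,rt^{-\alpha}\}$, by (2.7) and because $h$ is smooth and bounded. Since $\phi$ is integrable, the integral tends to $0$.

**(iv)** Put $a(t)=t^{\alpha-1-\alpha\sigma}$. By (2.10),
$$\int_0^\infty r^{-\gamma}\eta_r(s)\,dr=C_\gamma\, s^{\alpha-1-\alpha\gamma}\qquad(0\le\gamma<2).$$
Hence (2.3) and (2.4) give
$$\|Y(t,s;\cdot,y)\|_p\le Ca(t-s),\tag{5.1}$$
$$\|Y(t,s;\cdot,y)-Y(t,s;\cdot,0)\|_p\le Ca(t)\min\{1,|y|t^{-\alpha/\beta}\}^\theta\qquad(s<t/2).\tag{5.2}$$

We also need continuity in $s$. Let $\delta=\alpha\theta/(8\beta)$. We claim that, for each $t$ and all $s,s'$ in a full-measure subset of $(0,t/2)$,
$$
\|Y(t,s;\cdot,0)-Y(t,s';\cdot,0)\|_p\le Ca(t)\big(|s-s'|/t\big)^\delta. \tag{5.3}
$$

Write $g(r)=G_t(r;\cdot,0)$. Let $\epsilon\in\{2^{-n}:n\ge1\}$ and $r'=(1-\epsilon)r$. We have $W_t(r)=W_t(r')\widetilde W$, where $\widetilde W$ is the adjoint of a propagator over an interval of length $\epsilon r$. Let $\widetilde G$ be its kernel. Since $\widetilde G$ has unit mass,
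$$g(r)-g(r')=\int\big(G_t(r';\cdot,z)-G_t(r';\cdot,0)\big)\widetilde G(z,0)\,dz .$$
By (2.2) and $\theta<\beta$, we have $\int|z|^\theta\widetilde G(z,0)\,dz\le C(\epsilon r)^{\theta/\beta}$. So (2.4) gives
$$\|g(r)-g(r')\|_p\le C\epsilon^{\theta/\beta}r^{-\sigma}.$$

Define
$$Y_\epsilon(s)=l(t-s)\int\mathbf 1_{\{r>\epsilon t^\alpha\}}\,g(r')\,d\Pi_{t-s}.$$
For $s<t/2$ we have $\eta_r(t-s)\le Crt^{-1-\alpha}$. Therefore
$$
\|Y(t,s;\cdot,0)-Y_\epsilon(s)\|_p\le C(\epsilon^{\theta/\beta}+\epsilon^{2-\sigma})a(t)\le C\epsilon^{\theta/\beta}a(t). \tag{5.4}
$$

The increment $S_r-S_{r'}$ has density $\eta_{\epsilon r}$ and is independent of $(g(r'),S_{r'})$. Testing against functions of $(s,x)$, we find that for a.e. $s$,
$$Y_\epsilon(s)=\int_{\epsilon t^\alpha}^\infty\mathbb E\big[g(r')\,\eta_{\epsilon r}(t-s-S_{r'})\big]\,dr .$$
The right side is Lipschitz in $s$ with values in $L^p$. Its Lipschitz constant is at most
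$$C\int_{\epsilon t^\alpha}^\infty r^{-\sigma}(\epsilon r)^{-2/\alpha}\,dr\le C\epsilon^{-4/\alpha}a(t)/t .$$
Combining this with (5.4), and choosing $\epsilon\asymp(|s-s'|/t)^{\alpha/8}$, proves (5.3).

By (5.3) and (5.1), $Y_*(t)$ exists and $\|Y_*(t)\|_p\le Ca(t)$. Since $\sigma<1$, we have $\int_0^{t/2}a(s)\,ds\le Cta(t)$. Splitting (1.3) at $s=t/2$ and using (5.1)–(5.3), we obtain
$$
\begin{aligned}
\frac1{a(t)}\Big\|u(t)-Y_*(t)\iint f\Big\|_p\le{}&C\int_0^{t/2}\!\!\int|f(s,y)|\Big[(s/t)^\delta+\min\{1,|y|t^{-\alpha/\beta}\}^\theta\Big]dy\,ds\\
&+C\int_{t/2}^\infty\|f(s)\|_1\,ds+Ct\sup_{s\ge t/2}\|f(s)\|_1 .
\end{aligned}
$$
The first term tends to $0$ by dominated convergence, and the other two by hypothesis. ∎

## 6. Two remarks

**Quasilinear equations.** Let $u$ be a weak solution of
$$\partial_t(k*(u-u_0))=\operatorname{div}\mathbf a(t,x,u,\nabla u),$$
where $\mathbf a$ is Borel, $\mathbf a(t,x,u,\xi)\cdot\xi\ge\lambda|\xi|^2$ and $|\mathbf a(t,x,u,\xi)|\le\Lambda|\xi|$. With $\xi=\nabla u(t,x)$, put
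$$A=|\xi|^{-2}\big((\mathbf a\cdot\xi)I+\mathbf a\,\xi^{T}-\xi\,\mathbf a^{T}\big),$$
and put $A=\lambda I$ where $\xi=0$. Then $A\nabla u=\mathbf a$, and $A$ is admissible with constants $\lambda,3\Lambda$. So the pointwise bounds given by (1.3)–(1.4), and the exact rates of Theorem 2, hold for $u$.

**The range in Theorem 3(iv).** For constant coefficients, [KSZ] states this convergence for $\sigma<2$. However, the restriction $\sigma<1$ cannot be dropped under $L^1$ assumptions on $f$ alone.

To see this, take $d>\beta$, $L=(-\Delta)^{\beta/2}$ and $f=(1+t)^{-2}g(x)$ with $0\le g\in L^1$. For $|x|\le1$,
$$\int_0^1Y^0(s,x)\,ds=\int_0^\infty\mathbb P(S_r\le1)\,q_r(x)\,dr\ge c|x|^{\beta-d}.$$
Hence, for $t\ge1$,
$$u(t,x)\ge c(1+t)^{-2}\int_{|z|\le1}|z|^{\beta-d}g(x-z)\,dz.$$
If $\sigma\ge1$, this convolution kernel is not in $L^p$, so it does not map $L^1$ into $L^p$. For a suitable $g$ we then have $u(t)\notin L^p$ for all $t\ge1$.

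## References

[A] D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968).

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[CKKW1] Z.-Q. Chen, P. Kim, T. Kumagai, J. Wang, Heat kernel estimates for time fractional equations, arXiv:1708.05863.

[CKKW2] Z.-Q. Chen, P. Kim, T. Kumagai, J. Wang, Time fractional Poisson equations: representations and estimates, arXiv:1812.04902.

[CQW1] C. Cortázar, F. Quirós, N. Wolanski, A heat equation with memory: large-time behavior, arXiv:2005.02860.

[CQW2] C. Cortázar, F. Quirós, N. Wolanski, Large-time behavior for a fully nonlocal heat equation, arXiv:2005.09651.

[CQW3] C. Cortázar, F. Quirós, N. Wolanski, Asymptotic profiles for inhomogeneous heat equations with memory, arXiv:2302.10251.

[FK] M. Felsinger, M. Kassmann, Local regularity for parabolic nonlocal operators, *Comm. Partial Differential Equations* 38 (2013).

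[I] L. I. Ignat, Energy methods and optimal decay for time-fractional equations, arXiv:2611.07185.

[JK] I. Johnston, V. Kolokoltsov, Green's function estimates for time fractional evolution equations, arXiv:1906.12157.

[Ko] V. N. Kolokoltsov, Chronological operator-valued Feynman–Kac formulae for generalized fractional evolutions, arXiv:1705.08157.

[KSVZ] J. Kemppainen, J. Siljander, V. Vergara, R. Zacher, Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\mathbb R^d$, arXiv:1403.1737.

[KSZ] J. Kemppainen, J. Siljander, R. Zacher, Representation of solutions and large-time behavior for fully nonlocal diffusion equations, *J. Differential Equations* 263 (2017); arXiv:1505.02803.

[KW1] M. Kassmann, M. Weidner, Upper heat kernel estimates for nonlocal operators via Aronson's method, arXiv:2111.06744.

[KW2] M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, *Duke Math. J.* 173 (2024).

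[LW] N. Liao, M. Weidner, Time-insensitive nonlocal parabolic Harnack estimates, arXiv:2409.20097.

[MM] Y. Maekawa, H. Miura, On fundamental solutions for non-local parabolic equations with divergence free drift, *Adv. Math.* 247 (2013).

[MMP] F. Mainardi, A. Mura, G. Pagnini, The M-Wright function in time-fractional diffusion processes: a tutorial survey, *Int. J. Differ. Equ.* (2010).

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[Z] R. Zacher, Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces, *Funkcial. Ekvac.* 52 (2009).
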